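\documentclass[aps,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\ms}{\medskip}

\begin{document}

\title{Algebraic factorizations of nonlinear second-order differential equations\\ with time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equations $\ddot x+\gamma(t)\dot x+f(x,t)=0$, with $f$ any nonlinear polynomial in $x$ and arbitrary time dependence, the factorization conditions of Rosu and Cornejo-P\'erez are solved completely in the class of factoring functions algebraic in $x$. A factorization is polynomial, or is an energy level of an equation that becomes conservative after a change of variables, or belongs to one of two exceptional families. These are the second Painlev\'e equation and a quintic form of the fourth, at special parameter values. This gives an explicit necessary and sufficient condition for the existence of a first-order reduction. The method also applies to a damping of degree $m$ in $x$ and a force of degree $n>2m+1$. In this whole class, the largest algebraic degree of a factoring function is exactly two for even $n$, exactly three for odd $n\geq 7$, and unbounded for $n=3,5$. The Duffing, quasi-Painlev\'e, and generalized Fisher equations serve as examples.
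\end{abstract}

\maketitle

\section{Introduction}

Driven oscillators, oscillators with modulated parameters, and one-variable reductions of reaction-diffusion equations often lead to Li\'enard equations
\beq\label{eq}
\ddot x+\gamma(x,t)\dot x+f(x,t)=0~,
\eeq
where $\gamma$ and $f$ are polynomials in $x$, of degrees $m$ and $n$, whose coefficients are functions of $t$. We put $m=0$ whenever $\gamma$ does not depend on $x$, including $\gamma=0$. Such equations are said to be of Duffing type.

The method of Rosu and Cornejo-P\'erez \cite{rcp1,rcp2} looks for particular solutions by writing (\ref{eq}) as
\beq\label{fact}
(D-\phi_2)(D-\phi_1)x=0~,\qquad D=\frac{d}{dt}~,
\eeq
and then solving $\dot x=x\phi_1$. For functions $\phi_i(x,t)$, the factorization conditions are
\beq\label{cond}
\phi_1+\phi_2+x\phi_{1,x}=-\gamma~,\qquad \phi_1\phi_2-\phi_{1,t}=\frac{f}{x}~,
\eeq
where the subscripts $x$ and $t$ denote partial derivatives. With $y=x\phi_1$, the first condition gives $\phi_2=-\gamma-y_x$, and the second becomes
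\beq\label{pde}
y_t+yy_x+\gamma y+f=0~.
\eeq
By a {\em factorization of degree $N$} we mean a solution $y$ of (\ref{pde}) that is a root of an irreducible polynomial $F(x,y)$ of degree $N$ in $y$, with functions of $t$ as coefficients. The roots of one polynomial count as one factorization. Thus $F(x,\dot x)=0$ is a first-order reduction of (\ref{eq}), also called an invariant algebraic curve.

\ms

For constant damping and a time-independent force, Gonz\'alez, Rosu, Cornejo-P\'erez, and Mancas \cite{grcm} showed that commuting brackets produce only equations of Ermakov-Pinney type. They also built non-commuting factorizations from monomials and polynomial sequences, and proposed space- and time-dependent damping and inhomogeneous equations for further study. The commuting case has since been developed in \cite{iso,cr26,g26}. In the non-commuting case, the question is whether anything exists beyond the polynomial construction.

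For constant coefficients, invariant curves have been studied by \.Zo\l\k{a}dek \cite{zol}, Gasull and Giacomini \cite{gg}, and Demina \cite{dem21,dem23}. For $n>2m+1$, Demina described these curves through two families of Puiseux series whose sum is a polynomial (Theorems 4.4 and 4.5 of \cite{dem23}). That description leaves $N$ unrestricted. She also found an example with $N=3$ for $(m,n)=(1,5)$ \cite{dem21} and adapted the series method to non-autonomous systems \cite{dem18}. With time-dependent coefficients, the closest complete results concern the Painlev\'e equations. The first has no first-order reduction \cite{nish}, while the second and fourth have them only for special parameters \cite{uw,no}. The absence of reductions is Umemura's condition (J), and for (\ref{eq}) it is the same as strong minimality \cite{fjmn}.

\ms

Here we allow arbitrary time dependence and assume only
\beq\label{hyp}
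n>2m+1~,\qquad\text{that is,}\qquad k\equiv\frac{n+1}{2}>m+1~.
\eeq
This includes every nonlinear equation of Duffing type. An affine change of $x$ and a change of time, which preserve $N$, bring a Duffing type equation to the normal form
\beq\label{nf}
\ddot x=g(x,t)~,\qquad g=kx^n+g_{n-2}(t)x^{n-2}+\dots+g_0(t)~.
\eeq
We prove that the following list contains all the factorizations of (\ref{nf}).

\begin{itemize}
\item[(A1)] $N=1$. The degree $n$ is odd, $g=PP_x+\nu P_t$ with $\nu=\pm1$, and $y=\nu P$. Here $P$ is the polynomial part of $(2\int g\,dx)^{1/2}$ at $x=\infty$.

\item[(A2)] $N=2$. The force $g$ does not depend on $t$, and $y^2=2\int g\,dx+E$, for any constant $E$ such that the right side is not a square.

\item[(A3)] $N\geq3$. After constant rescalings and a shift of $t$, the equation is one of
\begin{align}
&\ddot x=2x^3+tx+\frac{\nu}{2}~,\label{p2}\\
&\ddot x=3x^5+2tx^3+\Big(\frac{t^2}{4}+\frac{\nu}{2}\Big)x~,\label{p4}
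\end{align}
where $\nu$ is an odd integer and $N=|\nu|$. Every odd $N$ occurs.
\end{itemize}
Moreover, if $g_t\neq0$ there is at most one factorization. For damping that depends on $x$ we prove the following.
\begin{itemize}
\item[(B)] If $m\geq1$ and (\ref{hyp}) holds, every factorization has $N\leq3$, and $N=2$ when $n$ is even. For each odd $n\geq7$, some equation of this kind has a factorization with $N=3$.
\end{itemize}

Equation (\ref{p2}) is Painlev\'e II. For (\ref{p4}), the function $2\sqrt2\,x^2$ of the variable $t/\sqrt2$ satisfies Painlev\'e IV with parameters $(-\nu,0)$ \cite{bchm}. The reductions of these two equations are known. The new content of (A3) is that no other equation of Duffing type has a reduction of degree higher than two, whatever its degree and time dependence.

The paper is organized as follows. The second section sets up the expansions at infinity. The third section proves (A1)--(A3) and applies them to examples. The fourth section proves (B), and the last one contains the conclusions.

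\section{Algebraic factorization setting}

We take the functions of $t$ in an algebraically closed differential field $K\supset\mathbb{C}$, for instance the algebraic closure of a field of meromorphic functions. The field is arbitrary, and it may be enlarged without changing $N$. The derivatives $\partial_t$ and $\partial_x$ extend uniquely to the algebraic closure of $K(x)$. Hence all the conjugates $y_1,\dots,y_N$ of $y$, which we call its branches, satisfy (\ref{pde}).

A factorization makes $K(x,y)$ a differential field with $D=\partial_t+y\partial_x$, in which $x$ solves (\ref{eq}). Conversely, if a solution $x$ generates a field $K(x,\dot x)$ of transcendence degree one over $K$, then $y=\dot x$ is a factorization.

Under (\ref{hyp}) the brackets never commute. Indeed, interchanging the subindices in (\ref{cond}) makes $\phi_2-\phi_1$ a constant, as in \cite{grcm}. The first condition then gives $\phi_1=O(x^m)$ for large $x$, and the second gives $n\leq2m+1$.

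\ms

We now expand the branches in Puiseux series, following the approach of \cite{nish,dem18,dem23}. Suppose that a branch begins with $(x-c)^e$, where $c\in K$ and $e<0$. Then $yy_x$ begins with the power $2e-1$, while all other terms of (\ref{pde}) have powers at least $e-1$. This is impossible, so the branches have no finite poles. Consequently, for every $G\in K[x,y]$, the symmetric polynomials in the $G(x,y_j)$ belong to $K[x]$.

From now on all series are taken at $x=\infty$. The degree of a series is its highest exponent, and $O(x^e)$ denotes a series of degree at most $e$. Such an estimate is preserved by $\partial_t$ and lowered by one by $\partial_x$. For a Laurent series we write $U=[U]+\{U\}$, where $[U]$ is a polynomial and $\{U\}=O(x^{-1})$.

By (\ref{hyp}), the term $f$ dominates in (\ref{pde}) if $\deg y<k$, and $yy_x$ dominates if $\deg y>k$. Therefore
\beq
y_j=\pm a_0x^k+\dots~,\qquad ka_0^2=-f_n~,
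\eeq
where $f_n$ is the leading coefficient of $f$. Let $N_\pm$ be the numbers of branches in the two families, and let $d=N_+-N_-$. The difference $\delta$ of two distinct solutions $y,\tilde y$ with the same leading term satisfies
\[
\delta_t+\tfrac12\big((y+\tilde y)\delta\big)_x+\gamma\delta=0~.
\]
The middle term dominates unless $\deg\delta=-k$. Thus two solutions differ by $O(x^{-k})$ within a family and by $O(x^k)$ across the families. Since a polynomial of negative degree is zero, we obtain three rules.

\begin{itemize}
\item[(R1)] If all the $G(x,y_j)$ are $O(1)$, then $G(x,y)\in K$. If $\prod_jG(x,y_j)$ has negative degree, then $G(x,y)=0$.

\item[(R2)] Two factorizations $y,\tilde y$ of one equation coincide if $d\tilde d>0$, because $\prod_{i,j}(y_i-\tilde y_j)=O(x^{-kd\tilde d})$.

\item[(R3)] If $d\neq0$ and the branches of the larger family are $Y+O(x^{-k})$ with $Y\in K[x]$, then $N=1$, because $\prod_j(y_j-Y)=O(x^{-k|d|})$.
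\end{itemize}
If one family is empty, (R3) applies with $Y=N^{-1}\sum_jy_j$. So both families are present when $N>1$. In that case let $y_\pm$ be their arithmetic means, and write $y_j=y_\pm+\eta_j$ with $\eta_j=O(x^{-k})$. Let $V_\pm=O(x^{-2k})$ be the mean of $\eta_j^2$ in each family. Averaging (\ref{pde}) shows that $y_\pm$ satisfies the same equation with right side $-\frac12V_{\pm,x}$. Setting $y_\pm=B\pm A$, we get
\begin{align}
&A_t+(AB)_x+\gamma A=O(x^{-2k-1})~,\label{eA}\\
&B_t+BB_x+AA_x+\gamma B+f=O(x^{-2k-1})~.\label{eB}
\end{align}

(i) {\em Case $d=0$}. Here $B=N^{-1}\sum_jy_j$ is a polynomial, and $(y_j-B)^2=A^2+O(1)$ for every $j$. The mean of these squares is a polynomial that differs from each of them by $O(1)$. By (R1), $(y-B)^2=Q$ for some $Q\in K[x]$, so $N=2$. Substitution of $y=B\pm\sqrt Q$ in (\ref{pde}) gives the quadratic factorization conditions
\beq\label{quad}
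Q_t+BQ_x+2(B_x+\gamma)Q=0~,\qquad f=-\tfrac12Q_x-B_t-B(B_x+\gamma)~.
\eeq

(ii) {\em Case $d\neq0$}. The polynomial $\sum_jy_j$ has degree $k$. Hence $k\geq2$ is an integer and $n$ is odd. In particular, $N=2$ for every even $n$. Since $k$ is an integer, the monodromy at infinity permutes each family, so $A$, $B$, and $V_\pm$ are Laurent series in $1/x$. This case is the subject of the next two sections.

\section{Factorization of Duffing type equations}

Let $\gamma\in K$. The usual transformation (see, e.g., \cite{fh})
\beq\label{tr}
x=\lambda X+\mu~,\qquad d\tau=\sigma\,dt~,\qquad \lambda^2\sigma=e^{-\int\gamma\,dt}~,\qquad f_n\lambda^{n-1}=-k\sigma^2
\eeq
removes the damping and normalizes the leading coefficient. A unique choice of $\mu(t)$ removes the power $X^{n-1}$. Renaming the variables, we obtain (\ref{nf}), so that $\gamma=0$, $f=-g$, and we may take $a_0=1$.

\ms

(i) {\em Case $N=1$}. We have $y=\nu P$ with $\nu=\pm1$ and $P$ monic of degree $k$, and (\ref{pde}) reads $g=PP_x+\nu P_t$. Since $g$ has no $x^{2k-2}$ term, $P$ has no $x^{k-1}$ term. Then $2\int g\,dx=P^2+O(x^{k-1})$, which identifies $P$ as in (A1). Both signs of $\nu$ can occur only if $P_t=0$, and then $g_t=0$.

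\ms

(ii) {\em Case $d=0$}. Now $Q$ is monic of degree $2k$, so $\deg Q_t\leq2k-1$, and the first equation (\ref{quad}) gives $B\in K$. The second one becomes $Q_x=2(g-B_t)$, so $Q$ has no $x^{2k-1}$ term. The coefficient of $x^{2k-1}$ in the first equation now gives $B=0$, and hence $Q_t=0$. This is (A2).

\ms

(iii) {\em Case $d\neq0$ and $N>1$}. Put
\beq\label{P}
\nu=\frac Nd~,\qquad P=\frac1d\sum_jy_j=A+\nu B\in K[x]~.
\eeq
Both families are present, so $|\nu|>1$. We show in five steps that the equation is (\ref{p2}) or (\ref{p4}).

\ms

{\em Step 1: the series $B$ nearly solves the inviscid Burgers equation}. Since $A_t=O(x^{k-1})$, (\ref{eA}) gives $B=O(1)$. Then (\ref{eB}) gives $AA_x=g+O(1)$, so $A$ has no $x^{k-1}$ term. Using (\ref{eA}) again, we find
\beq\label{AB}
A=x^k+O(x^{k-2})~,\qquad B=O(x^{-1})~.
\eeq
Define
\beq
e_A=A_t+(AB)_x~,\qquad e_B=B_t+BB_x~,\qquad T_i=AB^i+\frac{\nu}{i+1}B^{i+1}\quad(i\geq0)~.
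\eeq
Direct differentiation gives the identity
\beq\label{chain}
\partial_tT_i+\partial_xT_{i+1}=B^ie_A+\big(iAB^{i-1}+\nu B^i\big)e_B~.
\eeq
We have $T_0=P$ and $P^2=A^2+2\nu T_1$. Combining this with (\ref{chain}) for $i=0$ and with (\ref{eA}) and (\ref{eB}), we obtain
\[
PP_x+\nu P_t-g=(\nu^2-1)e_B+O(x^{-2k-1})~.
\]
The left side is a polynomial and the right side is $O(x^{-1})$, so both vanish. As $\nu^2\neq1$,
\beq\label{gP}
g=PP_x+\nu P_t~,\qquad e_B=O(x^{-2k-1})~.
\eeq

{\em Step 2: the $T_i$ are nearly polynomials}. The right side of (\ref{chain}) is $O(x^{-2k-1})$ for $i=0$ and $O(x^{-k-1})$ for $i\geq1$. The operation $\{\cdot\}$ commutes with both derivatives, and $\{T_0\}=0$. Integrating with respect to $x$, we get $\{T_1\}=O(x^{-2k})$ and then, by induction,
\beq\label{Ti}
\{T_i\}=O(x^{i-k-2})~,\qquad i\geq0~.
\eeq

{\em Step 3: the series $B$ has degree $-1$}. By (\ref{P}), $y_\pm=\pm P+(1\mp\nu)B$. If $B=O(x^{-k})$, rule (R3) would give $N=1$. Hence $\deg B=-j$ with $1\leq j<k$, and $\deg T_i=k-ij$. Let $l=\lfloor k/j\rfloor$. Since $T_{l+1}$ has negative degree, (\ref{Ti}) requires $k-(l+1)j\leq l-k-1$, that is,
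\[
2(k-lj)+(l-1)(j-1)\leq0~.
\]
Both summands are nonnegative. Thus $k=lj$, so $l>1$, and therefore $j=1$.

Write $B=b/x+b_2/x^2+b_3/x^3+\dots$ with $b\neq0$. The estimate for $e_B$ gives $\dot b=0$. By (\ref{AB}), $T_k=b^k+kb^{k-1}b_2/x+O(x^{-2})$, so (\ref{Ti}) gives $b_2=0$.

\ms

{\em Step 4: the degree $k$ is at most three}. With $c=b_3/b^2$, put
\beq\label{rho}
\rho=b-xB+cB^2=-b_4x^{-3}+O(x^{-4})~,
\eeq
and form the combinations
\beq\label{Ui}
U_i=bT_i-xT_{i+1}+cT_{i+2}=B^i\Big(A\rho+\frac{\nu b^2}{(i+1)(i+2)\,x}+O(x^{-2})\Big)~.
\eeq
By (\ref{Ti}), $\{U_i\}=O(x^{i-k})$. Suppose that $A\rho$ has degree $h\geq0$. Then $h\leq k-3$ by (\ref{rho}), so $\{U_{h+1}\}=O(x^{-2})$. But (\ref{Ui}) shows that $U_{h+1}$ has degree exactly $-1$, a contradiction. Hence $A\rho=\kappa/x+O(x^{-2})$ for some $\kappa\in K$, and
\[
U_0=\Big(\kappa+\frac{\nu b^2}{2}\Big)\frac1x+O(x^{-2})~,\qquad
U_1=b\Big(\kappa+\frac{\nu b^2}{6}\Big)\frac1{x^2}+O(x^{-3})~.
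\]
From $\{U_0\}=O(x^{-k})$ we get $\kappa=-\nu b^2/2$. Then $U_1$ begins with the nonzero term $-\nu b^3/(3x^2)$. This is compatible with $\{U_1\}=O(x^{1-k})$ only if $k\leq3$.

\ms

{\em Step 5: the form of $P$}. For $k=2$ we have $P=x^2+p_0$. For $k=3$ we have $P=x^3+p_1x+p_0$, and $A\rho=O(x^{-1})$ gives $b_4=0$. The coefficient of $x^{-1}$ in $T_1=PB-\nu B^2/2$ is then $bp_0$, so $p_0=0$.

In both cases $P=x^k+\theta x^{k-2}$ with $\theta\in K$. The coefficient of $x^{k-2}$ in (\ref{chain}) for $i=0$ gives $\dot\theta=-(k-1)b$, a nonzero constant. The constant rescaling $x=\lambda X$, $\tau=\lambda^{k-1}t$ preserves the normal form and divides $\dot\theta$ by $\lambda^{k+1}$. After a shift of time we may therefore assume
\beq\label{Pfinal}
P=x^k+\tfrac12\,t\,x^{k-2}~,\qquad k=2,3~.
\eeq
Then (\ref{gP}) gives exactly (\ref{p2}) and (\ref{p4}).

\subsection{The Painlev\'e cases}

It remains to find the admissible $\nu$ and the degree $N$ for (\ref{p2}) and (\ref{p4}). This can be extracted from the theory of Painlev\'e equations \cite{uw,no}, but a direct derivation is short.

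Let $\nu$ be any constant, and consider a branch $y=\pm P+\eta$ with $P$ as in (\ref{Pfinal}) and $\deg\eta<k$. Equation (\ref{pde}) becomes $(P\eta)_x\pm(\eta_t+\eta\eta_x)=\frac12(\pm\nu-1)x^{k-2}$, whence
\beq\label{br}
y=\pm P+\frac{\pm\nu-1}{2(k-1)\,x}+\text{lower powers}~.
\eeq
The sum of the branches is a polynomial, so $N=\nu d$. Thus a factorization requires a real $\nu$ with $|\nu|\geq1$. Since $\nu$ fixes the sign of $d$, the factorization is unique by (R2).

We now use the known B\"acklund transformations of these equations \cite{uw,bchm}. Let $a=(\nu+1)/2\neq0$. The equations with parameters $\nu$ and $\nu+2$ are equivalent, respectively, to
\begin{align}
&\dot x=q-P(x)~,&&\dot q=P_x(x)\,q+ax^{k-2}~,\label{s1}\\
&\dot X=p+P(X)~,&&\dot p=-P_x(X)\,p+aX^{k-2}~.\label{s2}
\end{align}
The first system is carried to the second by
\begin{align}
&X=-x-\frac aq~,&&p=-q&&(k=2)~,\\
&X^2=-\frac{q^2}{H}~,&&Xp=-xq~,\quad H=2xq+a&&(k=3)~.
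\end{align}
For $k=3$ this is checked from $\dot H=2q^2+2x^2H$ and $p^2=-x^2H$. On a factorization the denominators do not vanish, because $H=0$ implies $q=0$, and $q=0$ implies $a=0$. Moreover, $K(x,q)=K(X,p)$ for $k=2$, and $K(x^2,xq)=K(X^2,Xp)$ for $k=3$. The transcendence degree is preserved, so a factorization for $\nu\neq-1$ produces one for $\nu+2$.

The sign of $\nu$ is reversed by $x\to-x$ in (\ref{p2}) and by $(t,x)\to(it,e^{i\pi/4}x)$ in (\ref{p4}). If a factorization exists, we may thus assume $\nu\leq-1$ and raise $\nu$ in steps of two until it lies in $[-1,1)$. The only admissible value there is $-1$. Hence $\nu$ is an odd integer.

Conversely, $y=P$ is a factorization for $\nu=1$, and it generates one for every positive odd $\nu$. To find the degrees, we count the poles of $\xi=x^{k-2}q=-X^{k-2}p$ by means of (\ref{br}). With a tilde referring to $\nu+2$,
\[
[K(x,q):K(\xi)]=(2k-2)N_+~,\qquad [K(X,p):K(\xi)]=(2k-2)\tilde N_-~.
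\]
For $k=2$ the two fields coincide. For $k=3$ both are quadratic extensions of $K(x^2,xq)$, because the symmetry $x\to-x$ of (\ref{p4}) must preserve its unique factorization. In either case $\tilde N_-=N_+$. Since $2N_+=(\nu+1)d$ and $2\tilde N_-=(\nu+1)\tilde d$, we get $\tilde d=d$. Therefore $d=1$ and $N=\nu$ for every positive odd $\nu$.

This proves (A3). Together with case (i), it also proves that there is at most one factorization when $g_t\neq0$.

\ms

The list (A1)--(A3) limits the closed-form solutions as well. Suppose that a solution $x\notin K$ lies in a chain $K=K_0\subset K_1\subset\dots\subset K_l$ of algebraically closed differential fields, each of transcendence degree at most one over the preceding one. This allows any finite succession of quadratures, exponentiations, compositions with elliptic functions, and integrations of first-order algebraic equations. If $K_i$ is the first field containing $x$, then $\dot x$ is a factorization over $K_{i-1}$. Hence every such solution comes from one of the listed factorizations.

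\subsection{Examples}

(1). {\em The Duffing and FitzHugh-Nagumo equations}

\ms

With arbitrary forcing and time-dependent parameters, these equations have the normal form $\ddot x=2x^3+g_1x+g_0$. Here $P=x^2+g_1/2$ and $g-PP_x=g_0$. A factorization exists if and only if
\beq
\dot g_0=\dot g_1=0~,\qquad\text{or}\qquad 2g_0=\pm\dot g_1~,\qquad\text{or}\qquad \ddot g_1=0~,\ \ 2g_0=\nu\dot g_1\ \ (\nu\text{ odd})~.
\eeq
For $g_1=t$ and $\nu=3$, the factoring function is $\phi_1=(P+p)/x$, where
\beq
p^3+(2x^2+t)p^2-4xp+2=0~.
\eeq
The corresponding cubic for the quintic equation (\ref{p4}) is $2p^3+(4x^3+2tx)p^2-(4x^2+t)p+x=0$. In both cases (\ref{s2}) with $a=1$ shows that the left side $F$ satisfies $DF=-P_xF$.

\ms

(2). {\em The quasi-Painlev\'e equations}

\ms

Consider
\beq\label{qp}
\ddot x=kx^n+g_1(t)x+g_0(t)~,\qquad n\geq4~.
\eeq
For odd $n$ we have $P=x^k$, and $g=PP_x+\nu P_t$ forces $g_0=g_1=0$. Hence, for any $n\geq4$, a factorization exists if and only if $g_0$ and $g_1$ are constant. In particular, Shimomura's equations \cite{shim}, which have the forms $\ddot x=cx^{2l}+t$ and $\ddot x=cx^{2l+1}+tx+\alpha$ with $c\neq0$, are strongly minimal for all $l\geq2$ and all constants $\alpha$. Unlike Painlev\'e II, they have no exceptional parameter values.

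\ms

(3). {\em The generalized Fisher equation with variable damping}

\ms

For $\ddot x+\gamma(t)\dot x+x-x^n=0$ with $n\geq3$, the transformation (\ref{tr}) has $\mu=0$, $\dot\lambda/\lambda=-\gamma/(k+1)$, and $\sigma^2=\lambda^{2k-2}/k$. It gives
\beq
g=kX^n-\frac{\chi}{\sigma^2}X~,\qquad \chi=1-\frac{\dot\gamma}{k+1}-\frac{k\gamma^2}{(k+1)^2}~.
\eeq
By the first two examples, a factorization exists if and only if $\chi/\sigma^2$ is constant, that is,
\beq
(k+1)\dot\chi+2(k-1)\gamma\chi=0~.
\eeq
For constant $\gamma\neq0$ this leaves only $\gamma=\pm(\sqrt k+1/\sqrt k)$. Up to sign, this is the velocity used in \cite{rcp1,grcm}. No other velocity is obtained by allowing algebraic or time-dependent factoring functions.

\section{Factorization with position-dependent damping}

We now prove (B). Let $m\geq1$. By the second section we may assume $N>1$ and $d\neq0$, and we choose the sign of $a_0$ so that $d>0$. Put $r=N_+/N$ and $s=N_-/N$, so that $r+s=1$ and $0<s<1/2$.

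The mean $M=N^{-1}\sum_jy_j$ and the central moments $\mu_i=N^{-1}\sum_j(y_j-M)^i$ are polynomials in $x$. In the two families, $y_j-M$ equals $2sA+\eta_j$ and $-2rA+\eta_j$, respectively. Therefore
\begin{align}
&\mu_2=4rsA^2+rV_++sV_-~,\label{m2}\\
&\mu_3=8rs(s-r)A^3+6rsA(V_+-V_-)+O(x^{-3k})~,\label{m3}\\
&\mu_4=16rs(1-3rs)A^4+24rsA^2(sV_++rV_-)+O(x^{-2k})~.
\end{align}
Define
\beq
W_+=r(3s-1)A^2V_+~,\qquad W_-=s(3r-1)A^2V_-~,
\eeq
which are both $O(1)$. The polynomial $\mu_4-(1-3rs)\mu_2^2/(rs)$ equals $8(W_++W_-)+O(x^{-2k})$, so it does not depend on $x$. Thus
\beq\label{Wsum}
W_++W_-=c+O(x^{-2k})~,\qquad c\in K~.
\eeq

Next we derive transport equations for $W_\pm$. Subtracting the averaged equation from (\ref{pde}) gives
\[
\eta_{j,t}+(y_\pm\eta_j)_x+\gamma\eta_j=\tfrac12V_{\pm,x}-\eta_j\eta_{j,x}~.
\]
We multiply by $2\eta_j$ and average, and we also rearrange (\ref{eA}). The results are
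\begin{align*}
&(\partial_t+y_\pm\partial_x)V_\pm+2(y_{\pm,x}+\gamma)V_\pm=O(x^{-3k-1})~,\\
&(\partial_t+y_\pm\partial_x)A+(y_{\mp,x}+\gamma)A=O(x^{-2k-1})~.
\end{align*}
They combine into
\beq\label{Wtr}
(\partial_t+y_\pm\partial_x+\omega)W_\pm=O(x^{-k-1})~,\qquad \omega=4(B_x+\gamma)~.
\eeq
Let $\gamma_m$ be the leading coefficient of $\gamma$. Because $m\geq1$, the term $\gamma A$ dominates $A_t$ in (\ref{eA}), and so
\beq\label{Bm}
B=\beta x^{m+1}+\dots~,\qquad \omega=-4k\beta x^m+\dots~,\qquad \beta=-\frac{\gamma_m}{k+m+1}\neq0~.
\eeq
Put $Z=W_+-W_-$. In view of (\ref{Wsum}), the difference and the sum of the equations (\ref{Wtr}) are
\beq\label{Z}
Z_t+BZ_x+\omega Z=O(x^{-k-1})~,\qquad \dot c+\omega c+AZ_x=O(x^{-k-1})~.
\eeq
If $Z$ begins with $\zeta x^h$, where $h\leq0$, the first left side begins with the nonzero term $(h-4k)\beta\zeta x^{h+m}$. Hence $Z=O(x^{-k-m-1})$. The second equation then gives $\dot c+\omega c=O(x^{-1})$, and since $\deg\omega\geq1$, we obtain $c=0$.

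It follows that $W_+$ and $W_-$ have negative degree. The term $y_\pm W_{\pm,x}$ then dominates the left side of (\ref{Wtr}), and we conclude that
\beq\label{Wsmall}
W_\pm=O(x^{-2k})~.
\eeq

(i) {\em Case $s\neq1/3$}. Since also $3r-1\neq0$, (\ref{Wsmall}) gives $V_\pm=O(x^{-4k})$. By (\ref{m2}) and (\ref{m3}), suitable constant multiples of $\mu_2$ and $\mu_3$ are polynomials
\[
u=A^2+O(x^{-4k})~,\qquad v=A^3+O(x^{-3k})~.
\]
We use the Wronskian familiar from Davenport's problem on $u^3-v^2$ \cite{dav}. The polynomial $3vu_x-2uv_x$ is $O(x^{-k-1})$, hence zero. So $v^2/u^3$ does not depend on $x$, and it equals one. Then $v/u$ is a polynomial, since its square is $u$, and $v/u=A+O(x^{-5k})$. Thus $y_+=M+2sA$ is a polynomial up to $O(x^{-k})$. Rule (R3) gives $N=1$, a contradiction.

\ms

(ii) {\em Case $s=1/3$}. Put $S=2A/3$, $u=\mu_2/2$, $v=-\mu_3/2$, and $z=y-M$. Then $u=S^2+O(x^{-2k})$ and $v=S^3+O(x^{-k})$, so on every branch
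\beq\label{cubic}
F\equiv z^3-3uz+2v=(z-S)^2(z+2S)+O(x^{-k})~.
\eeq
In the larger family $z=S+\eta_j$ and $F=O(x^{-k})$. In the smaller one $z=-2S+\eta_j$ and $F=O(x^k)$. The product over all branches is $O(x^{-kd})$, so $F=0$ by (R1). Hence $N=3$, and the bound in (B) is proved.

\subsection{Cubic examples for every odd degree}

We finally show that the bound is attained. Let $M,u,v\in K[x]$ and $L=M_x+\gamma$. An irreducible cubic $F=z^3-3uz+2v$, with $z=y-M$, defines a factorization exactly when $DF=-3LF$ along (\ref{eq}). Comparing powers of $z$ gives the cubic factorization conditions
\beq\label{cub}
u_t+Mu_x+2Lu=\tfrac23v_x~,\qquad v_t+Mv_x+3Lv=\tfrac32uu_x~,\qquad f=-u_x-M_t-LM~.
\eeq
We solve them for any integer $k\geq2$, first choosing $u$ at $t=0$ and then constructing its evolution.

For a monic $u\in\mathbb{C}[x]$ of degree $2k$, let $c_i(u)$ be the coefficient of $x^{-i}$ in $u^{3/2}$. Let $\mathcal V$ be the set where $c_1=\dots=c_{k-1}=0$ and $c_k\neq0$. Take $u=\Pi^2+\varepsilon R$, where $\Pi$ is monic with simple roots $x_1,\dots,x_k$ and $\deg R<k$. Then
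\[
u^{3/2}=\Pi^3+\tfrac32\varepsilon\Pi R+\tfrac38\varepsilon^2R^2/\Pi+\dots~.
\]
The quantities $8c_i/(3\varepsilon^2)$ are polynomials in $\varepsilon$ and the values $R(x_l)$, and at $\varepsilon=0$ they equal
\[
\sum_{l=1}^k\frac{R(x_l)^2\,x_l^{\,i-1}}{\Pi_x(x_l)}~,\qquad i=1,\dots,k~.
\]
For $R(x_1)=-1$ and $R(x_2)=\dots=R(x_k)=1$, these sums are $0,\dots,0,1$. Their Jacobian with respect to the $R(x_l)$ is a nonzero multiple of a Vandermonde determinant. For small $\varepsilon\neq0$, the implicit function theorem therefore gives a point $u_0=\Pi^2+\varepsilon R$ of $\mathcal V$ with $R$ nonconstant, and $\mathcal V$ is a complex manifold near $u_0$.

For $u\in\mathcal V$, put $v=[u^{3/2}]$, $\Delta=u^3-v^2$, and $w=3vu_x-2uv_x$. Then $\Delta=2c_kx^{2k}+\dots$, and the identity $vw=u\Delta_x-3u_x\Delta$ gives $w=-8kc_kx^{k-1}+\dots$. The linear system
\[
M^*u_x+2L^*u=\tfrac23v_x~,\qquad M^*v_x+3L^*v=\tfrac32uu_x
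\]
has determinant $w$. Its solution is $M^*=-\Delta_x/w=\frac12x^k+\dots$ and $L^*=\frac k2x^{k-1}+\dots$. We set $M=[M^*]$ and $L=[L^*]$, and define
\beq\label{flow}
u_t=\tfrac23v_x-Mu_x-2Lu=\{M^*\}u_x+2\{L^*\}u~.
\eeq
This is a polynomial of degree less than $2k$, and it depends holomorphically on $u\in\mathcal V$. Since $u^{3/2}=v+O(x^{-k})$, it induces the variation
\beq
(u^{3/2})_t=\{M^*\}(u^{3/2})_x+3\{L^*\}u^{3/2}=\tfrac32uu_x-Mv_x-3Lv+O(x^{-k-1})~.
\eeq
The coefficients of $x^{-1},\dots,x^{-k}$ show that (\ref{flow}) is a vector field tangent to $\mathcal V$. The polynomial part is the second equation (\ref{cub}).

We integrate this field from $u_0$, put $\gamma=L-M_x$, and define $f$ by the third equation (\ref{cub}). Then
\beq
\deg\gamma\leq k-2~,\qquad f=-\tfrac{9k}{4}x^{2k-1}+\dots~,
\eeq
so (\ref{hyp}) holds with $n=2k-1$.

The cubic $F$ is irreducible. Otherwise it has a root $z=Y\in K[x]$, and then $4\Delta=(u-Y^2)^2(4u-Y^2)$. Since $\deg\Delta=2k$, we get successively $\deg(u-Y^2)\leq k$, $\deg(4u-Y^2)=2k$, and $u-Y^2\in K$. This means that $u-[u^{1/2}]^2$ does not depend on $x$. At $t=0$, however, it is the nonconstant polynomial $\varepsilon R$.

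We have thus obtained $N=3$ for every odd $n\geq3$. For $n\geq7$, (A3) shows that the resulting damping must depend on $x$. This completes the proof of (B).

\section{Conclusions}

We have determined all algebraic factorizations of the nonlinear polynomial equations of Duffing type with arbitrary time-dependent coefficients. Polynomial functions $x\phi_1$, of the kind used in \cite{grcm}, account for all of them apart from the energy levels of conservative equations and two Painlev\'e families. Whether a given equation has a first-order reduction is decided by passing to the normal form and taking the polynomial part of one square root.

For position-dependent damping with $n>2m+1$, the degree is at most three, and the non-polynomial factorizations are given by the conditions (\ref{quad}) and (\ref{cub}). Over the whole class, the largest degree is two for even $n$ and three for odd $n\geq7$. It is unbounded for $n=3$ and $n=5$, solely because of Painlev\'e II and IV.

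The argument does not cover the range $n\leq2m+1$ or forces with poles, which is where the commuting factorizations lie. Nor does it classify the individual solutions that are algebraic over the coefficients. A natural next case is a polynomial force with an added Ermakov-Pinney term.

\begin{thebibliography}{99}

\bibitem{rcp1} H.C. Rosu and O. Cornejo-P\'erez, Supersymmetric pairing of kinks for polynomial nonlinearities, Phys. Rev. E {\bf 71}, 046607 (2005).

\bibitem{rcp2} O. Cornejo-P\'erez and H.C. Rosu, Nonlinear second order ODE's: Factorizations and particular solutions, Prog. Theor. Phys. {\bf 114}, 533 (2005).

\bibitem{grcm} G. Gonz\'alez, H.C. Rosu, O. Cornejo-P\'erez, and S.C. Mancas, Factorization conditions for nonlinear second-order differential equations, arXiv:2211.01541.

\bibitem{iso} G. Gonz\'alez, O. Cornejo-P\'erez, J. de la Cruz, and H.C. Rosu, Isochronous waveforms of Li\'enard equations via commutative factorization, arXiv:2404.08659.

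\bibitem{cr26} J. de la Cruz and H.C. Rosu, Odd-even dichotomy in the waveforms of modified Emden oscillators of arbitrary integer power, arXiv:2608.09008.

\bibitem{g26} G. Gonz\'alez, Commutative factorization of nonlinear second-order differential equations: Theory and applications, arXiv:2609.06932.

\bibitem{zol} H. \.Zo\l\k{a}dek, Algebraic invariant curves for the Li\'enard equation, Trans. Amer. Math. Soc. {\bf 350}, 1681 (1998).

\bibitem{gg} A. Gasull and H. Giacomini, Explicit traveling waves and invariant algebraic curves, arXiv:1305.2775.

\bibitem{dem21} M.V. Demina, Necessary and sufficient conditions for the existence of invariant algebraic curves, Electron. J. Qual. Theory Differ. Equ. {\bf 2021}, No. 48, 1 (2021).

\bibitem{dem23} M.V. Demina, Integrability and solvability of polynomial Li\'enard differential systems, arXiv:2110.14306.

\bibitem{dem18} M.V. Demina, Invariant surfaces and Darboux integrability for non-autonomous dynamical systems in the plane, J. Phys. A {\bf 51}, 505202 (2018).

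\bibitem{nish} K. Nishioka, A note on the transcendency of Painlev\'e's first transcendent, Nagoya Math. J. {\bf 109}, 63 (1988).

\bibitem{uw} H. Umemura and H. Watanabe, Solutions of the second and fourth Painlev\'e equations, I, Nagoya Math. J. {\bf 148}, 151 (1997).

\bibitem{no} M. Noumi and K. Okamoto, Irreducibility of the second and the fourth Painlev\'e equations, Funkcial. Ekvac. {\bf 40}, 139 (1997).

\bibitem{fjmn} J. Freitag, R. Jaoui, D. Marker, and J. Nagloo, On the equations of Poizat and Li\'enard, arXiv:2201.03838.

\bibitem{bchm} A.P. Bassom, P.A. Clarkson, A.C. Hicks, and J.B. McLeod, Integral equations and exact solutions for the fourth Painlev\'e equation, Proc. R. Soc. Lond. A {\bf 437}, 1 (1992).

\bibitem{fh} G. Filipuk and R.G. Halburd, Movable algebraic singularities of second-order ordinary differential equations, arXiv:0804.2859.

\bibitem{shim} S. Shimomura, A class of differential equations of PI-type with the quasi-Painlev\'e property, Ann. Mat. Pura Appl. {\bf 186}, 267 (2007); Nonlinear differential equations of second Painlev\'e type with the quasi-Painlev\'e property along a rectifiable curve, Tohoku Math. J. {\bf 60}, 581 (2008).

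\bibitem{dav} H. Davenport, On $f^3(t)-g^2(t)$, Norske Vid. Selsk. Forh. (Trondheim) {\bf 38}, 86 (1965).

\end{thebibliography}

\end{document}
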